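# The equisingularity types of generic polar curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all equisingularity types of pairs consisting of a plane curve germ and its generic polar. The same list occurs for generalized curve foliations without bad resonances. We then extend Corral's genericity theorem from kind singularities to all reduced curves, and determine exactly when general logarithmic exponents fix the polar type. We also compute the polar type of a general member of any equisingularity class of reduced curves.

## 1. Introduction

Let $C=\{f=0\}\subset(\mathbb C^2,0)$ be a reduced singular germ of multiplicity $m$, with branches $C_i=\{f_i=0\}$, $1\le i\le r$. We use the notation of Corral [Co2].

The set $\mathbb G_C$ consists of the generalized curve foliations (no saddle-node in the reduction) whose union of separatrices is $C$. A *$C$-ramification* is a map $\rho(t,y)=(t^M,y)$, with $x=0$ transversal to $C$, such that $\rho^{-1}C$ has smooth branches. A foliation $\mathcal F\in\mathbb G_C$ lies in $\mathbb G_C^*$ if, for such $\rho$, no corner in the reduction of $\rho^*\mathcal F$ has Camacho–Sad index $-1$. The foliation $df=0$ lies in $\mathbb G^*_C$. Each $\mathcal F\in\mathbb G_C$ has the same indices as a logarithmic foliation $\sum\lambda_i\,df_i/f_i=0$, which defines $\lambda(\mathcal F)\in\mathbb P^{r-1}$.

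Write $\epsilon(C,Z)$ for the equisingularity type of $C\cup Z$ with the branches of $C$ marked. If $A\,dx+B\,dy$ defines $\mathcal F$, its *polar type* is $\wp(\mathcal F)=\epsilon(C,\{B+sA=0\})$ for generic $s\in\mathbb C$.

Let $\pi:X\to(\mathbb C^2,0)$ be the minimal embedded resolution of $C$, starting with the blow-up of the origin. Root the dual graph at the first divisor. For a divisor $E$, let $b_E$ be the number of edges and arrows leaving $E$ away from the root. Let $m(E)$ be the multiplicity of an $E$-curvette, and $v(E)$ the coincidence order of two general $E$-curvettes. A *dead arc* is a path $R,T_1,\dots,T_\ell$ going away from the root, with $b_R\ge2$, $b_{T_i}=1$ for $i<\ell$, and $b_{T_\ell}=0$. The curve is *kind* if $m(R)=2m(T_\ell)$ for every dead arc.

### Known results

* The decomposition theorems give necessary conditions on polar types. See [Me, KL, LMW, GB] for curves and [Ro, Co1] for foliations.
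* Corral [Co2] proved that each equisingularity class admits finitely many polar types. Her main theorem computes $\wp(\mathcal F)$ when $C$ is kind and $\lambda(\mathcal F)$ is general. It also shows that the perfect adjoints used in that description exist only for kind curves.
* Casas-Alvero [Ca1, Ca2] found the polar type of a general *irreducible* curve in its class. Hefez, Hernandes and Hernández Iglesias made its branches explicit [HHI2].
* Non-general members have been studied for branches of multiplicity at most four [HHI1] and for branches with one characteristic exponent [Ca3, GHH].

The classification of the polars of equisingular germs is stated as an open problem in [HHI2]. I know of no later solution.

### New results

The first theorem gives this classification. Below, ord denotes the order in $x$ of a Puiseux series.

**Theorem A.** *Let $Z$ be a reduced germ with no branch in common with $C$. Take $x=0$ transversal to $C\cup Z$. Let $y_1,\dots,y_m$ be the Puiseux roots of $C$, and $z_k$ those of $Z$. Put*
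$$q_k=\max_j\operatorname{ord}(z_k-y_j),\qquad \delta_{kl}=\max\{0,\ \operatorname{ord}(z_k-z_l)-q_k\}\quad(l\ne k).$$
*The following are equivalent.*

(a) *$\epsilon(C,Z)=\wp(d\hat f)$ for some reduced germ $\hat f$.*

(b) *$\epsilon(C,Z)=\wp(\mathcal F)$ for some curve $\hat C$ and some $\mathcal F\in\mathbb G^*_{\hat C}$.*

(c) *The following two conditions hold (an empty maximum is $0$).*

* **(P1)** *For each $i$, the multisets $\{\operatorname{ord}(y_i-z_k)\}_k$ and $\{\operatorname{ord}(y_i-y_j)\}_{j\ne i}$ are equal.*
* **(P2)** *For each $k$, $\ \sum_{l\ne k}\delta_{kl}+\max_{l\ne k}\delta_{kl}\le q_k-1$.*

Condition (P1) is the classical decomposition theorem. The main point is that it becomes sufficient once (P2) is added.

Next we identify the generic type. A divisor starts at most one dead arc. Put
$$d_E=\begin{cases} b_E-2&\text{if $E$ starts a dead arc},\\ -E^2-1&\text{if $E=T_1$ in a dead arc},\\ -E^2-2&\text{if $E=T_i$, $i\ge2$, in a dead arc},\\ b_E-1&\text{otherwise.}\end{cases}$$
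Minimality of $\pi$ gives $T_i^2\le-2$, so $d_E\ge0$ and $d_{T_1}\ge1$. A *minimal adjoint* of $C$ is a curve $Z$ made of $d_E$ curvettes of each $E$, with strict transforms through distinct smooth points of $\pi^{-1}(C)$. The type $\chi_C=\epsilon(C,Z)$ depends only on the type of $C$, and it characterizes minimal adjoints. For kind $C$ it is Corral's $\chi_C$.

Let $\tilde{\mathcal O}$ be the normalization of the local ring of $C$, and $\mathfrak m=(x,y)$. The algebra $Q=\tilde{\mathcal O}/\mathfrak m\tilde{\mathcal O}$ has dimension $m$. For $\mathcal F\in\mathbb G_C$, the residue $\phi=(B/f_y)|_C$ is a unit of $\tilde{\mathcal O}$ (Lemma 1). Its class $\Lambda(\mathcal F)\in\mathbb P(Q)\cong\mathbb P^{m-1}$ is independent of the equations and refines $\lambda(\mathcal F)$.

**Theorem B.** *For every $C$ there is a non-empty Zariski open set $V_C\subset\mathbb P(Q)$ such that, for all $\mathcal F\in\mathbb G_C$,*
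$$\wp(\mathcal F)=\chi_C\iff\Lambda(\mathcal F)\in V_C .$$
*Moreover, $\Lambda(\mathbb G_C^*)$ is Zariski dense. Thus $\chi_C$ occurs for every analytic type of $C$.*

The next theorem says exactly when $\lambda$ suffices in place of $\Lambda$.

**Theorem C.** *The following are equivalent.*

(a) *There is a non-empty Zariski open set $U\subset\mathbb P^{r-1}$ such that all $\mathcal F\in\mathbb G_C^*$ with $\lambda(\mathcal F)\in U$ have the same polar type.*

(b) *For each dead arc, with $n=m(R)/m(T_\ell)$, either $n=2$ or the integer $m(R)(v(R)-1)$ divides $n-1$.*

*The common type is then $\chi_C$.*

This class is strictly larger than the kind class. For example, it contains $y^n=x^{n+1}$ for every $n\ge2$.

**Corollary D.** (i) *A general curve in the equisingularity class of any reduced $C$ has polar type $\chi_C$.*

(ii) *All branches with characteristic exponents $p_k/(n_1\cdots n_k)$, where $\gcd(p_k,n_k)=1$, have the same polar type if and only if $n_k=2$ for all $k\ge2$, and either $n_1=2$ or $p_1-n_1$ divides $n_1-1$.*

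## 2. Preliminaries

Throughout, $x=0$ is transversal to $C$ and $f=\prod_j(y-y_j)$. We write $x=t^M$ with $M$ sufficiently divisible. The Galois group $G$ of $M$-th roots of unity acts by $t\mapsto\varepsilon t$. Roots and centres of discs are convergent Puiseux series of order at least $1$. The *contact* of two series is the order of their difference.

### Roots

For a series $\alpha$, a rational $h\ge1$ and $0\neq g\in\mathbb C\{x,y\}$, write
$$g(x,\alpha+wx^h)=x^{\nu_{\alpha,h}(g)}\big(\operatorname{in}_{\alpha,h}g(w)+o(1)\big),$$
where $\operatorname{in}_{\alpha,h}g$ is a non-zero polynomial. If $x\nmid g$, then
$$\nu_{\alpha,h}(g)=\sum_{\beta\text{ root of }g}\min\{h,\operatorname{ord}(\beta-\alpha)\}.$$
The multiplicity of $c$ as a zero of $\operatorname{in}_{\alpha,h}g$ is the number of roots $\beta$ with $\operatorname{ord}(\beta-\alpha-cx^h)>h$.

A *matching* between two pairs of curves is a $G$-equivariant bijection between their roots which preserves contacts and the marked curve. Matched pairs have the same type, since their characteristic exponents and coincidence orders agree. Conversely, $\epsilon(C,Z)$ determines the multisets of contacts of each root with the roots of $C$ and of $Z$. So (P1) and (P2) depend only on $\epsilon(C,Z)$.

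A *gap* of $C$ is a disc $\{\alpha:\operatorname{ord}(\alpha-\gamma)>q\}$, where $\gamma$ is not a root of $C$ and $q=\max_j\operatorname{ord}(\gamma-y_j)$. Distinct gaps are disjoint. All elements of a gap have the same contact with a given series outside it. Thus (P1) depends only on the number of roots of $Z$ in each gap. Also, $\delta_{kl}>0$ exactly when $z_k$ and $z_l$ share a gap, so (P2) is a separate condition on each gap.

### Divisors

We use the standard dictionary between roots and dual graphs; see [Wa], [FJ, Chapters 4 and 6] and the appendices of [Co2].

**(R1)** If $\gamma$ is a root of a general $E$-curvette, then $\operatorname{ord}_E=m(E)\,\nu_{\gamma,v(E)}$. Moreover $\operatorname{ord}_E(dx\wedge dy)=m(E)(1+v(E))-1$. The function $v$ equals $1$ at the root and increases away from it.

**(R2)** Let $\alpha\ne\beta$ be roots of a reduced curve, with contact $h$. Then $\nu_{\alpha,h}=\operatorname{ord}_E/m(E)$ for a divisor $E$ of its minimal embedded resolution. This divisor has $v(E)=h$ and lies on the path from the root to the branch of $\alpha$.

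**(R3)** For a dead arc put $N=m(T_\ell)$, $n=m(R)/N\ge2$ and $q=v(R)$. Then $q=p/(Nn)$ with $\gcd(p,n)=1$, and
$$N\mid m(T_1),\qquad v(T_1)=q+\frac1{n\,m(T_1)}.$$
Let $\eta$ be the part of exponent less than $q$ in a root of an $R$-curvette. It is a polynomial in $x^{1/N}$ with exactly $N$ conjugates $\eta'$. The discs $\{\operatorname{ord}(\alpha-\eta')>q\}$ are gaps, which we call *dead gaps*. The roots of any $T_i$-curvette lie in these gaps, with $\operatorname{ord}(\alpha-\eta')\ge v(T_1)$ for the appropriate $\eta'$.

### Residues

For $\psi\in\tilde{\mathcal O}$, let $\psi(0)\in\mathbb C^r$ be its vector of values over the origin. Let $\psi^{(j)}(x)$ be its expansion along the root $y_j$. Put
$$\omega_\psi=f\sum_j\psi^{(j)}\frac{d(y-y_j)}{y-y_j},\qquad g_\psi=f\sum_j\frac{\psi^{(j)}}{y-y_j}.$$
These are polynomial in $y$, with $G$-invariant coefficients of non-negative order, so they are holomorphic. The $dy$-coefficient of $\omega_\psi$ is $g_\psi$. It is the unique polynomial of degree less than $m$ in $y$ which equals $\psi f_y$ on $C$. Estimating each term gives
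$$\nu_{\alpha,h}(g_\psi)\ge\nu_{\alpha,h}(f)-h,\quad\text{with strict inequality if }\psi(0)=0. \tag{1}$$

Call $\lambda$ *admissible* if $\sum\lambda_i\,df_i/f_i$ defines an element of $\mathbb G^*_C$. Vectors with positive real entries are admissible. Indeed, all residues on the resolution are then positive, and after a $C$-ramification they increase strictly away from the root. The indices are minus the quotients of adjacent residues.

The next lemma collects essentially known facts. Part (ii) is due to Rouillé [Ro]. The fact that every element of $\tilde{\mathcal O}$ is a logarithmic residue is due to Saito [Sa].

**Lemma 1.** *Let $\omega=A\,dx+B\,dy$ define $\mathcal F\in\mathbb G_C$.*

(i) *On $C$ we have $A=\phi f_x$ and $B=\phi f_y$ for a unit $\phi\in\tilde{\mathcal O}$, and $\lambda(\mathcal F)=[\phi(0)]$.*

(ii) *The pull-back of $\omega/f$ to any arc through $0$ not contained in $C$ has a pole of order exactly one.*

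(iii) *Conversely, if $\psi$ is a unit and $\psi(0)$ is admissible, then $\omega_\psi$ defines an element of $\mathbb G_C^*$ with residue $\psi$.*

*Proof.* By [CLS], $\pi$ reduces $\mathcal F$, and $\mathcal F$ has the same multiplicities as $df$ at all infinitely near points. So $\pi^*\omega$ vanishes to order $\operatorname{ord}_Ef-1$ along $E$. At the smooth points and double points of $\pi^{-1}(C)$, respectively, $\pi^*(\omega/f)$ therefore has the form
$$a\frac{du_1}{u_1}+b\,du_2\quad(a(0)\ne0),\qquad a\frac{du_1}{u_1}+b\frac{du_2}{u_2}\quad\Big(a(0)b(0)\ne0,\ \frac{a(0)}{b(0)}\notin\mathbb Q_{<0}\Big). \tag{2}$$
This proves (ii). It also shows that the residue $\phi$ along the strict transform $C'$ is a unit.

The residue $\lambda_E$ along the compact curve $E$ is constant. The Camacho–Sad formula [CS] says that $\sum\lambda_EE+\sum\phi_i(0)C_i'$ has intersection zero with every exceptional curve. Hence $\lambda_E=\sum_i\phi_i(0)\operatorname{ord}_Ef_i$. These are the residues of $\sum\phi_i(0)\,df_i/f_i$, which proves (i).

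For (iii), work near a general point of $E=\{u=0\}$, with $x=u^{m(E)}$. After adjoining a root of $u$, all $y_j$ and $\psi^{(j)}$ are holomorphic. Each $y-y_j$ is then a fractional power of $u$ times a unit, since their product is. Thus $\pi^*(\omega_\psi/f)$ is logarithmic there, with residue $\sum_i\psi_i(0)\operatorname{ord}_Ef_i$. Along $C'$ its residue is $\psi$. By Hartogs' theorem it is logarithmic everywhere.

At each point of $\pi^{-1}(0)$ its residues are those of $\sum\psi_i(0)\,df_i/f_i$. So it satisfies (2) and defines an element of $\mathbb G_C$. The two forms have equal residues on all arcs not contained in $C$, hence on all exceptional divisors after ramification. Their corner indices therefore agree, and the foliation lies in $\mathbb G_C^*$. ∎

The form $\omega$ has multiplicity $m-1$. By (ii) for the line $x=0$, the series $B(0,y)$ has order $m-1$. So $\{B=0\}$ and the generic polar have multiplicity $m-1$ and are transversal to $x=0$.

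Now apply (ii) to $y=\gamma(x)=\alpha+wx^h$ with $w$ generic, and write $\nu=\nu_{\alpha,h}$. Along this arc, $A+B\gamma'$ has order $\nu(f)-1$. Since $\operatorname{ord}\gamma'\ge0$, we obtain
$$\min\{\nu(A),\nu(B)\}=\min\{\nu(f)-1,\ \nu(B)\}. \tag{3}$$

## 3. Recognizing a generic polar

Suppose that $Z=\{g=0\}$ is reduced and satisfies (P1). Then, for all $i$ and $h$,
$$\nu_{y_i,h}(g)=\nu_{y_i,h}(f)-h. \tag{4}$$
Let $h_k=q_k+\max_{l\ne k}\delta_{kl}$, the largest contact of $z_k$ with another root of $C\cup Z$. Put $\nu_k=\nu_{z_k,h_k}$.

For some $i$ we have $\nu_{z_k,q_k}=\nu_{y_i,q_k}$, so (4) applies at $h=q_k$. As $h$ increases from $q_k$ to $h_k$, the value $\nu_{z_k,h}(f)$ stays constant, while $\nu_{z_k,h}(g)$ increases by $\sum_l\delta_{kl}+\max_l\delta_{kl}$. Therefore
$$\text{(P2)}\iff\nu_k(g)\le\nu_k(f)-1\ \text{ for all }k. \tag{5}$$

**Proposition 2.** *Let $A\,dx+B\,dy$ define $\mathcal F\in\mathbb G_C^*$.*

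(i) *The generic polar is reduced and satisfies (P1) and (P2).*

(ii) *If $Z=\{B=0\}$ is reduced and satisfies (P1) and (P2), then $\wp(\mathcal F)=\epsilon(C,Z)$.*

*Proof.* (i) Let $g=B+sA$ be generic and $\Gamma=\{g=0\}$. Corral's decomposition theorem ([Co1]; see [Co2, Theorem 1]) states that, for any $C$-ramification $\rho$,
$$m_P(\rho^{-1}\Gamma)=m_P(\rho^{-1}C)-1$$
at every infinitely near point $P$ of $\rho^{-1}C$. Take $M=m!$, so that both curves have smooth branches. At the $a$-th point of the branch $y=y_i$, these multiplicities count the roots having contact at least $a/M$ with $y_i$. This gives (P1).

Take a sequence of blow-ups which resolves $C$ and principalizes the ideal $(A,B)$. By Bertini's theorem, $\Gamma$ is reduced and this sequence is an embedded resolution of $C\cup\Gamma$. Each of its divisors satisfies $\operatorname{ord}_Eg=\min\{\operatorname{ord}_EA,\operatorname{ord}_EB\}$. By (R2) and (3),
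$$\nu_k(g)=\min\{\nu_k(A),\nu_k(B)\}\le\nu_k(f)-1.$$
Now (5) gives (P2).

(ii) By (5) and (3), $\nu_k(A)\ge\nu_k(B)$. Hence
$$H_k(t,s,w)=x^{-\nu_k(B)}(B+sA)(x,z_k+wx^{h_k})$$
is holomorphic near the origin. We have $H_k(t,0,0)=0$. The zero $w=0$ of $H_k(0,0,w)$ is simple, by the definition of $h_k$.

The implicit function theorem gives a root $z_k+w_k(t,s)x^{h_k}$ of $B+sA$, with $w_k(t,0)=0$. Every contact of $z_k$ with another root of $C\cup Z$ is at most $h_k$. So for small $s$ all contacts are unchanged, and we have found all $m-1$ roots of $B+sA$. Uniqueness in the implicit function theorem gives $G$-equivariance. Thus all polars with small $s$ are matched with $Z$, and $\epsilon(C,Z)$ is the generic type. ∎

## 4. A converse to the Kuo–Lu lemma

**Proposition 3.** *If $(C,Z)$ satisfies (P1), there is a Weierstrass polynomial $\hat f$ such that $(\{\hat f=0\},\{\hat f_y=0\})$ is matched with $(C,Z)$.*

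We first solve the problem to leading order at each vertex of the Kuo–Lu tree [KL]. We then correct all higher orders at once by the implicit function theorem.

Fix $b\ge1$ and positive integers $\kappa_1,\dots,\kappa_l$ with sum $b-1$. For distinct points $c_1,\dots,c_b,a_1,\dots,a_l\in\mathbb C$, define $\tau_i$ by
$$S(z)=\frac{\prod_k(z-a_k)^{\kappa_k}}{\prod_i(z-c_i)}=\sum_i\frac{\tau_i}{z-c_i}.$$
Then $\tau_i\ne0$ and $\sum\tau_i=1$.

**Lemma 4.** (i) *Given positive integers $m_1,\dots,m_b$ with sum $d$, the points can be chosen so that $\tau_i=m_i/d$.*

(ii) *The map $(c,a)\mapsto(\tau_i)$ is a submersion to the hyperplane $\sum\tau_i=1$.*

Part (i) is a case of Thom's existence theorem for polynomials [Th]. Part (ii) is a genus zero instance of period coordinates on strata of differentials. We prove both.

*Proof.* (i) Start with a permutation of $d$ letters having cycles of lengths $m_i$. Multiply it successively by cycles of lengths $\kappa_k+1$, each meeting $\kappa_k+1$ different cycles of the current product. Each step merges those cycles, so the final product is a $d$-cycle.

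Riemann's existence theorem gives a connected cover of $\mathbb P^1$ with these monodromies over $0,1,\dots,l$, totally ramified over $\infty$. Its total ramification is $(d-b)+(b-1)+(d-1)=2d-2$. So it has genus zero and is a polynomial $P$. The zeros $c_i$ of $P$ have multiplicities $m_i$. Its other critical points $a_k$ are zeros of $P'$ of orders $\kappa_k$. Thus $P'/P=d\cdot S$.

(ii) Let $(\dot c,\dot a)$ lie in the kernel of the differential, and put $H=\sum_i\tau_i\dot c_i/(z-c_i)$. The partial fraction formula gives $\dot S=-H'$. The product formula shows that $\dot S$ vanishes to order at least $\kappa_k-1$ at $a_k$.

Impose the $l+1$ linear conditions $H(a_k)=0$ and $\sum\tau_i\dot c_i=0$. Then $H$ vanishes to order at least $\kappa_k$ at $a_k$ and at least $2$ at infinity. It has at least $b+1$ zeros and at most $b$ poles, so $H=0$. Hence $\dot c=0$ and $\dot S=0$, which forces $\dot a=0$. The kernel therefore has dimension at most $l+1$, and the rank is at least $b-1$. ∎

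*Proof of Proposition 3.* In this proof, orders are taken in $t$.

**Step 1: parameters.** A *bar* is a pair $\mathsf B=(\eta,h)$, where $h=\operatorname{ord}_t(y_i-y_j)$ for some $i\ne j$, and $\eta$ is the part of $y_i$ of degree less than $h$. A root of $C\cup Z$ of the form $\eta+ct^h+\cdots$ *passes through* $\mathsf B$ at the *point* $e=(\mathsf B,c)$. We put $h_e=h$.

Let $\mathcal P$ be the finite set of all such points. Let $m_e$ and $m_e'$ count the roots of $C$ and of $Z$ through $e$, and put $m_{\mathsf B}=\sum_{e\in\mathsf B}m_e$. Condition (P1) gives
$$m'_e=m_e-1\ \text{ if }m_e>0,\qquad \sum_{e\in\mathsf B}(m'_e-m_e)=-1. \tag{6}$$
It also shows that a root of $C$ and any other root of $C\cup Z$ pass through some bar at different points.

For $w\in\mathbb C^{\mathcal P}$ and a root $\alpha$, define $\alpha^w$ as follows: for each point $e$ through which $\alpha$ passes, replace the coefficient of $t^{h_e}$ by $w_e$. Call $w$ *regular* if its coordinates on each bar are distinct.

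Suppose $\operatorname{ord}_t(\alpha-\beta)=h$. Below degree $h$, the two roots undergo the same replacements. In degree $h$, either they pass through the same bar at different points, or neither coefficient is replaced. Hence
$$\alpha^w-\beta^w=t^hU_{\alpha\beta}(t,w),\qquad U_{\alpha\beta}(0,w)\ne0\ \text{ for regular }w, \tag{7}$$
with $U_{\alpha\beta}$ holomorphic.

The group $G$ permutes roots, bars and points. Let it act on $\mathbb C^{\mathcal P}$ by $(\varepsilon*w)_e=\varepsilon^{-h_e}w_{\varepsilon e}$. Then
$$\alpha^{\varepsilon*w}(\varepsilon t)=(\varepsilon\alpha)^w(t). \tag{8}$$

**Step 2: the leading order.** Put
$$S_{\mathsf B}(z)=\prod_{e\in\mathsf B}(z-w_e)^{m'_e-m_e}.$$
By (6), this has the form considered in Lemma 4. For $m_e>0$, let $\tau_e(w)$ be its residue at $w_e$. We claim that there is a regular $G$-fixed $w^0$ with
$$\tau_e(w^0)=m_e/m_{\mathsf B}\qquad(e\in\mathsf B,\ m_e>0). \tag{9}$$

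Residues are unchanged when all coordinates on a bar are multiplied by one constant. So it suffices to treat one bar in each orbit, equivariantly for its stabilizer, and to extend by $w_{\varepsilon e}=\varepsilon^hw_e$. The stabilizer acts on the coefficient $c$ through the group of $n$-th roots of unity, for some $n$. If $n=1$, apply Lemma 4(i).

Suppose $n>1$. The points with $c\ne0$ form free orbits of size $n$. Let $b\ge1$ of these orbits have $m_e>0$, with values $m_1,\dots,m_b$. Let the remaining orbits have values $m_e'=\kappa_1,\dots,\kappa_l$. Let $m_0,m_0'$ be the counts at $c=0$. By (6),
$$m_0'-m_0+1=n\Big(b-\sum_k\kappa_k\Big).$$

* If $m_0>0$, then $\sum\kappa_k=b$. Apply Lemma 4(i) to the multiplicities $m_0,nm_1,\dots,nm_b$ and the orders $\kappa_k$. Translate so that the first pole $c_0$ is $0$.
* If $m_0=0$, then $m_0'=n\kappa_0+n-1$, where $\kappa_0=b-1-\sum_{k\ge1}\kappa_k\ge0$. Apply Lemma 4(i) to $m_1,\dots,m_b$ and $\kappa_0,\dots,\kappa_l$. Translate so that $a_0=0$. If $\kappa_0=0$, omit it and translate so that all points are non-zero.

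In both cases, give the free orbits the $n$-th roots of the corresponding $c_i$ or $a_k$ as coordinates, equivariantly. Give the fixed point the coordinate $0$. Then $S_{\mathsf B}(z)=z^{n-1}S(z^n)$. Its residue at an $n$-th root of $c_i\ne0$ is $\tau_i/n$, and in the first case its residue at $0$ is $\tau_0$. This proves (9).

**Step 3: the equations.** Let $u_j(t,w)$ be the residue at $y=y_j^w$ of
$$m\,\frac{\prod_k(y-z_k^w)}{\prod_i(y-y_i^w)}.$$
Thus
$$u_j=m\,\frac{\prod_k(y_j^w-z_k^w)}{\prod_{i\ne j}(y_j^w-y_i^w)},\qquad\sum_ju_j=m.$$
By (P1) and (7), the powers of $t$ cancel, so $u_j$ is holomorphic near $(0,w^0)$. Grouping the factors according to the bar where the two roots separate gives
$$u_j(0,w)=m\prod_{e\ni y_j}\tau_e(w),$$
where $e\ni y_j$ means that $y_j$ passes through $e$. At $w^0$ the product telescopes by (9), so $u_j(0,w^0)=1$.

By Lemma 4(ii), $w\mapsto(\tau_e)$ is a submersion to the product of the hyperplanes $\sum_{e\in\mathsf B}\tau_e=1$. The map $(\tau_e)\mapsto(u_j)$ from this product to the hyperplane $\sum u_j=m$ is a local isomorphism at our point. Its inverse is
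$$\tau_e=\Big(\sum_{y_j\text{ through }e}u_j\Big)\Big/\Big(\sum_{y_j\text{ through }\mathsf B}u_j\Big).$$
So $w\mapsto u(0,w)$ is a submersion at $w^0$ to the hyperplane $\sum u_j=m$.

**Step 4: an equivariant solution.** By (8), $u_j(\varepsilon t,\varepsilon*w)=u_{\varepsilon j}(t,w)$. The kernel of $d_wu(0,w^0)$ is therefore $G$-stable. Choose a $G$-stable complement $K$. The implicit function theorem gives a unique holomorphic germ $w(t)\in w^0+K$ with $w(0)=w^0$ and
$$u_j(t,w(t))=1\quad\text{for all }j.$$
Uniqueness implies $w(\varepsilon t)=\varepsilon*w(t)$.

Put $\hat\alpha(t)=\alpha^{w(t)}(t)$. The map $\alpha\mapsto\hat\alpha$ preserves contacts by (7), and is equivariant by (8). The new roots have order at least $M$ in $t$, because every $h_e\ge M$. Hence
$$\hat f=\prod_j(y-\hat y_j),\qquad \hat g=m\prod_k(y-\hat z_k)$$
belong to $\mathbb C\{x\}[y]$ and define a pair matched with $(C,Z)$. Finally,
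$$\hat g/\hat f=\sum_j\frac1{y-\hat y_j}=\hat f_y/\hat f,$$
so $\hat g=\hat f_y$. ∎

**Proof of Theorem A.** Hamiltonian foliations lie in $\mathbb G^*$, so (a) implies (b). Proposition 2(i) shows that (b) implies (c). If (c) holds, take $\hat f$ from Proposition 3. The curve $\hat f_y=0$ is reduced and satisfies (P1) and (P2). Proposition 2(ii) then gives $\wp(d\hat f)=\epsilon(C,Z)$. ∎

**Example.** For the class of $y^5=x^{12}$, (P1) says that $Z$ has four roots, all of order greater than $12/5$. Condition (P2) becomes
$$\sum_{l\ne k}\operatorname{ord}(z_k-z_l)+\max_{l\ne k}\operatorname{ord}(z_k-z_l)\le11.$$
The smallest contact must be $5/2$, $8/3$ or $11/4$. Exactly six polar types result. They are represented by the branch $y=x^{5/2}+x^{11/4}$ and by
$$y^4-x^{10},\quad (y^2-x^5)\big((y-x^3)^2-x^5\big),\quad (y^2-x^5)(y^2-x^6),\quad y(y^3-x^8),\quad y^4-x^{11}.$$
Compare the study of this class through the Zariski invariant in [GHH].

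## 5. The generic type

Let $\Sigma$ be the reduced total transform of $\{xf=0\}$ on $X$. Let $T$ be the sum of the divisors $T_i$ over all dead arcs. Put
$$D_0=\sum_E\big(\operatorname{ord}_Ef-m(E)v(E)\big)E,\qquad D=D_0+T.$$
By (R1), the form $\pi^*(dx\wedge dy/(xf))$ has divisor $-D_0-\Sigma$. Each $E$ meets the rest of $\Sigma$ in $b_E+1$ points. Adjunction gives
$$-D_0\cdot E=(K_X+\Sigma)\cdot E=b_E-1,\qquad\text{hence}\qquad -D\cdot E=d_E. \tag{10}$$

Let $J$ be the ideal of germs $g$ with $\operatorname{div}(g\circ\pi)\ge D_0$. Every $g\in J$ in fact satisfies $\operatorname{div}(g\circ\pi)\ge D$. To see this, let $Y=\operatorname{div}(g\circ\pi)-D_0\ge0$. Since $Y\cdot T_\ell=-1$, the divisor $Y$ contains $T_\ell$. For $i<\ell$ we have $Y\cdot T_i=0$, so $Y$ contains $T_i$ whenever it contains $T_{i+1}$. This is an instance of Enriques' unloading, which Casas-Alvero used for polars in [Ca2].

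Restriction to $E$ therefore defines linear maps
$$\sigma_E:J\to H^0(E,\mathcal O_E(-D))\cong H^0(\mathbb P^1,\mathcal O(d_E)).$$
They vanish on $\mathfrak mJ$. They also vanish on $(f)$: the coefficient of $E$ in $\operatorname{div}(f\circ\pi)-D_0$ is $m(E)v(E)$, which is positive and exceeds $1$ on $T$.

By (10) and the non-degeneracy of the intersection form, the total transform of a minimal adjoint has exceptional part $D$. So its equation lies in $J$. Moreover, $g\in J$ defines a minimal adjoint exactly when each $\sigma_E(g)$ is non-zero and has only simple zeros, none at a double point of $\pi^{-1}(C)$. This is a Zariski open condition on $(\sigma_E(g))_E$.

**Proof of Theorem B.** By (1) and (R1), $g_\psi\in J$ for every $\psi\in\tilde{\mathcal O}$. Since $\mathfrak m\tilde{\mathcal O}=x\tilde{\mathcal O}$ and $g_{x\psi}=xg_\psi$, each $\sigma_E(g_\psi)$ depends linearly on the class of $\psi$ in $Q$. Thus
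$$W=\{\psi\in Q:\ g_\psi\text{ defines a minimal adjoint}\}$$
is a Zariski open cone. Any $g$ equal to $\psi f_y$ on $C$ differs from $g_\psi$ by a multiple of $f$. It therefore lies in $J$, and defines a minimal adjoint exactly when $\psi\in W$.

Let $g$ define any minimal adjoint. Near each point of $C'\cap\pi^{-1}(0)$, the form $\pi^*(g\,dx\wedge dy/(xf))$ has divisor $-\Sigma$. Its residue $\pm(g/f_y)\,dx/x$ on $C'$ thus has a pole of order exactly one. So $g/f_y$ is a unit of $\tilde{\mathcal O}$. This proves that $W$ is non-empty and consists of units.

Put $y'=dy/dx=-f_x/f_y\in\tilde{\mathcal O}$, and define
$$V_C=\{[\phi]\in\mathbb P(Q):\ (1-sy')\phi\in W\text{ for some }s\in\mathbb C\}.$$
This set is non-empty and Zariski open. Since $W$ is open, "some $s$" may be replaced by "generic $s$". If $\mathcal F$ has residue $\phi$, then $B+sA=(1-sy')\phi f_y$ on $C$. Hence its generic polar is a minimal adjoint exactly when $\Lambda(\mathcal F)\in V_C$.

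By Lemma 1(iii), $\Lambda(\mathbb G_C^*)$ contains every $[\phi]$ for which $\phi(0)$ has positive entries. These classes are Zariski dense. ∎

**Lemma 5.** *Let $g_0$ define a minimal adjoint and let $\mu_0$ be the Milnor number of $fg_0$. For every $g\in J$ we have $\mu(fg)\ge\mu_0$, with equality exactly when $g$ defines a minimal adjoint.*

*Proof.* By openness, $g+sg_0$ defines a minimal adjoint for all but finitely many $s$. Semicontinuity gives the inequality. If equality holds, the family $f(g+sg_0)$ has constant Milnor number near $s=0$. Such a family of plane curves is equisingular [LR]. Since $C$ is fixed in the family, $\epsilon(C,\{g=0\})=\chi_C$. The converse is immediate. ∎

**Proof of Corollary D(i).** We use the usual space of truncated Puiseux expansions. Let $\mathcal S_k$ be the set of tuples $(\hat y_1,\dots,\hat y_m)$ of polynomials in $x^{1/M}$, with exponents in $[1,k]$, having the same contacts and the same $G$-action as $(y_j)$. It is Zariski open in a vector space. We prove that, for all large $k$, the curves $\hat f=\prod(y-\hat y_j)$ with $\wp(d\hat f)=\chi_C$ form a non-empty Zariski open subset of $\mathcal S_k$.

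Apply Lemma 5 and the proof of Theorem B to $\hat f$. They show that $\wp(d\hat f)=\chi_C$ exactly when $\mu\big(\hat f(\hat f_y+s\hat f_x)\big)\le\mu_0$ for some $s$. This is a Zariski open condition, by semicontinuity.

By Theorem B, some $\mathcal F\in\mathbb G_C^*$ has a minimal adjoint $Z$ as its generic polar. So $Z$ satisfies (P1). Proposition 3 gives an $\hat f$ for which $\hat f_y$ defines a minimal adjoint. Truncating the roots of $\hat f$ at a sufficiently high order does not change the type of this pair. The open subset is therefore non-empty. ∎

## 6. When the exponents determine the polar type

We use the notation of (R3).

**Lemma 6.** *Let $Z$ be a minimal adjoint transversal to $x=0$. Each dead gap contains $n-1$ roots of $Z$, and every other gap contains at most one. If $n\ge3$, two of the roots in each dead gap have contact $v(T_1)$.*

*Proof.* Intersecting $\operatorname{div}(x\circ\pi)$ with $T_i$ gives $-T_i^2\,m(T_i)=m(T_{i-1})+m(T_{i+1})$, where $T_0=R$ and $m(T_{\ell+1})=0$. Summing,
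$$\sum_id_{T_i}m(T_i)=m(R)-m(T_\ell)=N(n-1).$$
These roots are equally distributed among the $N$ conjugate dead gaps.

Any branch of $Z$ not attached to $T$ is an $E$-curvette, with $E$ on the path to a branch of $C$. Its roots have $q_k=v(E)$. By (R2), their contacts with all other roots are at most $v(E)$. So each is alone in its gap.

Finally, $d_{T_1}\ge1$. A root of a $T_1$-curvette has contact at most $v(T_1)$ with the other roots in its gap by (R2), and at least $v(T_1)$ by (R3). ∎

**Proof of Theorem C.** Let $U_0\subset\mathbb P^{r-1}$ be the image of $W$ under $\psi\mapsto[\psi(0)]$. It is non-empty and Zariski open, since $Q\to\mathbb C^r$ is a linear surjection.

*(b) implies (a), with $U=U_0$.* Let $\mathcal F\in\mathbb G_C^*$ have residue $\phi$ and $\lambda(\mathcal F)\in U_0$. Choose $\psi$ with class in $W$ and $\psi(0)=\phi(0)$. For generic $s$, the germ $g_0=g_{(1-sy')\psi}$ defines a minimal adjoint, and $g=B+sA$ satisfies (P1) and (P2). By (1) and (4),
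$$\nu_{y_i,h}(g-g_0)>\nu_{y_i,h}(f)-h=\nu_{y_i,h}(g)$$
for all $i$ and $h\ge1$. So $g$ and $g_0$ have the same initial polynomials at every $(y_i,h)$. In particular, $g_0=0$ is transversal to $x=0$, and the two curves have the same number of roots in each gap.

We construct a matching which fixes the roots of $C$. In a gap containing one root of each curve, match these two roots. By Lemma 6 and (b), the remaining occupied gaps are dead gaps for which $n\ge3$ and $d=Nn(q-1)$ divides $n-1$.

For such a gap, $q<1+1/N$. So $\eta$ is a constant multiple of $x$, and $N=1$. Write $n-1=dn'$. Then
$$q=1+\frac dn,\qquad 1+\frac1{n'}-q=\frac1{nn'}.$$
Thus $q$ and $1+1/n'$ are Farey neighbours: every fraction strictly between them has denominator at least $n+n'$.

The $n-1$ roots $z_k$ of $g$ in the gap form a $G$-stable set. So $\operatorname{ord}(z_k-\eta)$ is infinite or has denominator at most $n-1$. It is therefore at least $1+1/n'$, and all $\delta_{kl}$ within the gap are at least $1/(nn')$. The left side of (P2) has $n-1$ such terms, and its right side is $d/n=(n-1)/(nn')$. Hence equality holds throughout, and
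$$z_k=\eta+c_kx^{1+1/n'}+\cdots$$
with distinct $c_k$.

The group $G$ acts on the $c_k$ through the $n'$-th roots of unity. Their number is divisible by $n'$, so none is zero if $n'>1$. The roots thus form $d$ orbits of size $n'$, with all mutual contacts equal to $1+1/n'$. The same argument applies to $g_0$, because $\chi_C$ satisfies (P2) by Theorems A and B. Any equivariant bijection between the two sets of roots completes the matching. Hence $\wp(\mathcal F)=\chi_C$.

*(a) implies (b).* Choose $\psi$ with class in $W$ such that $\lambda=\psi(0)$ has positive entries and $[\lambda]\in U$. By Lemma 1(iii) and Theorem B, $\omega_\psi$ defines a foliation in $\mathbb G_C^*$ of polar type $\chi_C$. So the common type is $\chi_C$. The minimal adjoint $\{g_\psi=0\}$ is transversal to $x=0$ and satisfies (P1) and (P2).

Consider a dead arc with $n\ge3$, and regard $\eta$ as a polynomial in $\xi=x^{1/N}$. In $g_\psi$, replace the monic factor whose roots lie in the dead gaps of this arc by
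$$\prod_{\xi^N=x}\big((y-\eta(\xi))^{n-1}-\xi^{\,p-N}\big)\in\mathbb C[x,y].$$
Call the result $g$, and put $Z=\{g=0\}$. Each of these gaps again contains $n-1$ distinct roots. Their mutual contacts all equal
$$h=\frac{p-N}{N(n-1)}=q+\frac{q-1}{n-1}.$$
So (P1) is preserved, (P2) holds with equality in these gaps, and the other gaps are unchanged.

Moving a root $z$ within its gap does not change the leading term of $y_j-z$. Hence $g/g_\psi$ tends to $1$ along every branch of $C$. Since $\deg_yg<m$, it follows that $g=g_\phi$ for a unit $\phi$ with $\phi(0)=\lambda$. By Lemma 1(iii) and Proposition 2(ii), $\omega_\phi$ defines a foliation in $\mathbb G_C^*$ with exponents $\lambda$ and polar type $\epsilon(C,Z)$.

By (a), $Z$ is a minimal adjoint. Lemma 6 gives $h=v(T_1)$. By (R3), this means
$$n-1=\frac{m(T_1)}N\cdot m(R)\,(v(R)-1),$$
and $m(T_1)/N$ is an integer. This proves (b). ∎

**Proof of Corollary D(ii).** For a branch, $\mathbb P^{r-1}$ is a point. Its $k$-th dead arc has $N=n_1\cdots n_{k-1}$, $n=n_k$ and $p=p_k$. We saw that the divisibility in Theorem C(b) forces $N=1$. So C(b) is the stated condition.

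If it holds, every branch in the class has polar type $\chi_C$. If it fails, two foliations in $\mathbb G_C^*$ have different polar types. By Theorem A, both are polar types of branches in the class. ∎
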